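\documentclass[reqno,a4paper,11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{sign}[theorem]{Notation}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Df}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\vd}{\mathfrak v^\dagger}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\aff}{aff}

\title{Semi-interlaced polytopes via deletion of a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subpolytopes $D_1,\dots,D_n$ of a polytope $P\subset\R^n$ are \emph{semi-interlaced} if each is obtained by removing disjoint faces from a fixed point configuration, and every face $F$ of $P$ meets at least $\dim F$ of them. Selyanin expressed their mixed volume through ordinary volumes.

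We give a short proof of his theorem. The condition on faces extends to all subsets cut off by half-spaces. The coefficients of the formula then arise by writing one subdivision identity twice, before and after deleting a vertex, and subtracting. The proof uses neither toric geometry nor the criterion for interlaced polytopes.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Replacing the $n$ copies of a polytope $P\subset\R^n$ in $\MV(P,\dots,P)=\Vol(P)$ by subpolytopes $D_1,\dots,D_n$ can only decrease the mixed volume. How much is lost?

For $\dim P=n$, nothing is lost exactly when the $D_i$ are \textbf{interlaced}, meaning that more than $\dim F$ of them meet each proper face $F$. This criterion goes back to Rojas \cite{Roj94} and Esterov. See \cite[Corollary 3.7]{BS19} for a proof, \cite{Che19} for related sufficient conditions, and \cite[\S1]{Sel26} for the history.

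Selyanin \cite{Sel26} treated the next case, that of \textbf{semi-interlaced} polytopes, where some faces meet exactly $\dim F$ of the $D_i$ (his formula also occurs in a version of the preprint \cite{Sel20}). Such faces are called \textbf{sutures}. His theorem says that each proper suture accounts for a loss equal to the mixed volume on that suture times a coefficient $c$, which is a difference of two ordinary volumes. Through the Bernstein--Kouchnirenko theory, this has applications to Newton numbers and algebraic degrees \cite[\S5]{Sel26}.

There are two proofs in \cite{Sel26}. The convex-geometric one builds an auxiliary polyhedron for each suture and evaluates the cells of a mixed subdivision one by one, using the interlacing criterion and a lemma on projections of the removed faces. The algebro-geometric one takes a corollary of that analysis and combines it with results on multiplicities of toric varieties \cite{GKZ94,Es10}.

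From the first proof we keep the opening move \cite[\S4.2]{Sel26}: the choice of heights for the subdivision, and the grouping of its cells by sutures. What remains is to identify the coefficient of each suture, which is the hard part of both proofs. We do this with two observations:
\begin{itemize}
\item Lemma \ref{cap_lem}: the inequality required of faces also holds for every subset cut off by a half-space. The proof is one step of the simplex method.
\item Lemma \ref{main_lem}: after projecting a suture to a vertex, deleting this vertex kills the terms of the subdivision identity that belong to it and changes no other term. So these terms add up to the volume lost in the deletion, which is $c$ by definition.
\end{itemize}
The individual terms are never evaluated. Beyond the definition and elementary properties of the mixed volume, we quote only the classical product formula for it.

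\section{Preliminaries}

\subsection{Faces and the mixed volume}

This subsection fixes conventions; for background see \cite{Sch14,Zie95}.

\begin{sign}
The dimension, volume and mixed volume of finite sets are those of their convex hulls. For a finite set or polytope $A$ and a covector $\xi$, the \textbf{face} $A^\xi$ is the set of points of $A$ at which $\xi$ is maximal; in particular, $A^0=A$. We write $\pi_S$ for the projection along $\aff(S)$ that sends $S$ to the origin.
\end{sign}

Rational subspaces and their quotients carry the induced lattices, and $\Vol$ is normalized so that a unimodular simplex has volume $1$. A set of less than full dimension has volume $0$. The \textbf{mixed volume} $\MV(P_1,\dots,P_n)$ is $1/n!$ times the coefficient of $\lambda_1\cdots\lambda_n$ in the polynomial $\Vol(\lambda_1P_1+\dots+\lambda_nP_n)$. In dimension $0$, the volume of a point and the mixed volume of the empty tuple equal $1$.

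\begin{proposition}[Product formula; {\cite[Theorem 5.3.1]{Sch14}}]\label{prod_prop}
Let $B_1,\dots,B_n\subset\Z^n$ be non-empty finite sets, and let $B_1,\dots,B_k$ lie in a $k$-dimensional rational affine subspace $L$. Then
\[
\MV(B_1,\dots,B_n)=\MV(B_1,\dots,B_k)\cdot\MV(\pi_L B_{k+1},\dots,\pi_L B_n),
\]
where the factors are computed in $L$ and in $\R^n/L$.
\end{proposition}

In particular, the mixed volume vanishes if more than $k$ of the sets lie in $L$, since one argument of the second factor is then a point.

\subsection{A subdivision identity}

This subsection records a special case of the additivity of mixed volume under regular mixed subdivisions (see \cite{HS95} and \cite[\S4]{Kh99}). The heights are those of \cite[\S4]{Sel26}; similar ones appear in \cite[\S4]{BS19}.

\begin{definition}
Let $A\subset\Z^n$ be a non-empty finite set with subsets $A_1,\dots,A_n$, and let $\one_{A_i}$ be the indicator function of $A_i$. For a covector $\xi$, the \textbf{cell} $Q_i(A,\xi)$ is the set of points of $A$ at which $\xi+\one_{A_i}$ is maximal. Put
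\[
m(A,\xi)=\MV\bigl(Q_1(A,\xi),\dots,Q_n(A,\xi)\bigr).
\]
\end{definition}

\begin{lemma}\label{subdiv_lem}
\begin{enumerate}
\item[(a)] $\Vol(A)=\sum_{\xi\in(\R^n)^*} m(A,\xi)$, with finitely many nonzero terms.
\item[(b)] If $A_i$ meets $A^\xi$, then $Q_i(A,\xi)=A_i\cap A^\xi$. Hence $m(A,\xi)=0$ if more than $\dim A^\xi$ of the sets $A_i$ meet $A^\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P=\Conv(A)$ and $\lambda_i>0$. The upper faces of the polytope
\[
\textstyle\sum_i\lambda_i\Conv\{(a,\one_{A_i}(a))\mid a\in A\}\subset\R^n\oplus\R
\]
project to a subdivision of $\sum_i\lambda_iP$. The face given by $(\xi,1)$ projects to $\sum_i\lambda_i\Conv Q_i(A,\xi)$. Each $n$-dimensional piece comes from a single $\xi$, and the finite set of these $\xi$ does not depend on $\lambda$. Add the volumes of the pieces and compare the coefficients of $\lambda_1\cdots\lambda_n$.

(b) The functions $\xi$ and $\one_{A_i}$ are simultaneously maximal exactly on $A_i\cap A^\xi$. The vanishing follows from Proposition \ref{prod_prop}.
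\end{proof}

\section{Semi-interlaced polytopes}

This section recalls the definitions and the main theorem of \cite[\S3]{Sel26}. Fix a finite set $A\subset\Z^n$ and put $P=\Conv(A)$.

\begin{definition}
Let $D$ be a non-empty polytope whose vertices lie in $A$, and let $\Df$ consist of the inclusion-maximal faces of $P$ that miss $D$. We call $D$ a \textbf{daughter polytope} of $A$ if
\begin{enumerate}
\item[(D1)] the members of $\Df$ are pairwise disjoint;
\item[(D2)] $D$ is the convex hull of the points of $A$ that lie in no member of $\Df$.
\end{enumerate}
\end{definition}

\begin{definition}
An $n$-tuple $D_1,\dots,D_n$ of daughter polytopes is \textbf{semi-interlaced} if each face $F$ of $P$ meets at least $\dim F$ of them. The faces for which equality holds are the \textbf{sutures}.
\end{definition}

Put $A_i=A\cap D_i$. Then $D_i\cap F=\Conv(A_i\cap F)$ for every face $F$ of $P$, so we may regard sutures as faces of the finite set $A$. For a suture $S$, define
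\[
\mathfrak v(S)=\Vol(S),\qquad \vd(S)=\MV(A_i\cap S\mid A_i\cap S\ne\emptyset),
\]
both computed in $\aff(S)$. For sutures $S\subsetneq T$, define
\[
c_T^S=\Vol(\pi_S(T))-\Vol(\pi_S(T\setminus S)),
\]
with both volumes computed in $\pi_S(\aff T)$. Set $c_T^T=1$, and $c_T^S=0$ if $S\not\subset T$. The matrix $(c_T^S)$, with rows indexed by $T$, is unitriangular when the sutures are ordered by dimension. Let $\mathfrak D$ be its inverse.

\begin{theorem}[Main theorem; {\cite[Theorem 3.6]{Sel26}}]\label{main_th}
If $D_1,\dots,D_n$ are semi-interlaced, then $\vd=\mathfrak D\cdot\mathfrak v$. Equivalently, for every suture $T$,
\begin{equation}\label{main_eq}
\Vol(T)=\sum_{\text{sutures } S\subset T}c_T^S\,\vd(S).
\end{equation}
In particular, if $\dim A=n$, this determines $\MV(D_1,\dots,D_n)=\vd(A)$.
\end{theorem}

\begin{Remark}
The lattice only serves to normalize volumes. For $A\subset\R^n$, use $k!$ times the Euclidean volume in dimension $k$ and orthogonal projections. The proof below is unchanged.
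\end{Remark}

\section{Proof of the main theorem}

We state two lemmas in \S\ref{lemmas_sec}, deduce Theorem \ref{main_th} from them in \S\ref{deduction_sec}, and prove them in \S\ref{proofs_sec}.

\subsection{Caps and the main lemma}\label{lemmas_sec}

\begin{definition}
A \textbf{cap} of a finite set $A$ is a non-empty subset of the form $\{a\in A\mid \xi(a)\ge t\}$, where $\xi$ is a covector and $t\in\R$. In particular, every face is a cap.
\end{definition}

\begin{lemma}\label{cap_lem}
If $D_1,\dots,D_n$ are semi-interlaced, then
\begin{equation}\label{cap_eq}
\text{every cap $C$ of $A$ meets at least $\dim C$ of the sets $A_i$.}\tag{$*$}
\end{equation}
\end{lemma}

\begin{lemma}[Main lemma]\label{main_lem}
Let $E\subset\Z^r$ be a finite set of dimension $r\ge1$ containing $0$, and let $E_1,\dots,E_r$ be subsets of $E'=E\setminus\{0\}$. Suppose that every cap $C$ of $E$ containing $0$ meets at least $\dim C$ of the sets $E_j$. Then
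\[
\sum_{\xi:\ E^\xi=\{0\}}m(E,\xi)=\Vol(E)-\Vol(E').
\]
\end{lemma}

\subsection{Deduction of the main theorem}\label{deduction_sec}

We derive \eqref{main_eq} from \eqref{cap_eq} alone. A cap $\{a\in T\mid\xi(a)\ge t\}$ of a face $T=A^\eta$ is also a cap of $A$, cut off by $\xi+N\eta$ for large $N$. So, for a suture $T$, the $\dim T$ non-empty sets $A_i\cap T$ satisfy \eqref{cap_eq} in $T$. Passing to $\aff(T)$, we may assume that $T=A$ and $\dim A=n$.

Group the terms of $\Vol(A)=\sum_\xi m(A,\xi)$ by the face $S=A^\xi$. By Lemma \ref{subdiv_lem}(b), only sutures contribute, and $S=A$ contributes $m(A,0)=\vd(A)$. It remains to show that a suture $S\ne A$ contributes $c_A^S\,\vd(S)$.

Translate $A$ so that $0\in S$, and write $\pi=\pi_S$. Let $J$ be the set of the $n-\dim S$ indices $j$ for which $A_j$ misses $S$. Put
\[
E=\pi(A),\qquad E_j=\pi(A_j)\quad(j\in J).
\]
Since $S$ is a face, $E'=E\setminus\{0\}$ equals $\pi(A\setminus S)$ and contains every $E_j$. The covectors with $A^\xi=S$ are exactly the covectors on the quotient with $E^\xi=\{0\}$.

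Take such a $\xi$. For $i\notin J$, the cell $Q_i(A,\xi)$ is $A_i\cap S$. For $j\in J$, the cell $Q_j(A,\xi)$ projects onto $Q_j(E,\xi)$, because the maximum of $\one_{A_j}$ on the fibre over $e\in E$ is $\one_{E_j}(e)$. The product formula therefore gives
\begin{equation}\label{factor_eq}
m(A,\xi)=\vd(S)\cdot m(E,\xi).
\end{equation}

If $C$ is a cap of $E$ containing $0$, then $A\cap\pi^{-1}(C)$ is a cap of $A$ of dimension $\dim S+\dim C$. Only $\dim S$ indices lie outside $J$, so by \eqref{cap_eq} at least $\dim C$ of the sets $E_j$ meet $C$. Thus Lemma \ref{main_lem} applies, and the terms \eqref{factor_eq} add up to
\[
\vd(S)\bigl(\Vol(E)-\Vol(E')\bigr)=c_A^S\,\vd(S).
\]
This proves Theorem \ref{main_th}.\qed

\subsection{Proofs of the lemmas}\label{proofs_sec}

\begin{proof}[Proof of Lemma \ref{cap_lem}]
Let $C=A\cap H$ with $H=\{\xi\ge t\}$, and let $G$ be the smallest face of $P$ containing $C$. At least $\dim G\ge\dim C$ of the $D_i$ meet $G$. So it suffices to show that a daughter polytope $D$ which misses $C$ also misses $G$.

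The vertices of $D$ lie outside $H$, so $D\cap H=\emptyset$. Hence each face of $P$ contained in $H$ lies in a member of $\Df$. In particular, $P^\xi\subset W_0$ for some $W_0\in\Df$.

By (D2), any point $a\in C$ lies in some $W\in\Df$. Let $v$ be a vertex of $W$ maximizing $\xi$ on $W$, so that $v\in H$. If $v\notin P^\xi$, then $\xi$ increases along some edge of $P$ leaving $v$. This edge lies in $H$, hence in a member of $\Df$, which must be $W$ by (D1). That contradicts the choice of $v$. So $v\in P^\xi\subset W_0$, and $W=W_0$ by (D1). Thus $C\subset W_0$, and therefore $G\subset W_0$ misses $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main_lem}]
Apply Lemma \ref{subdiv_lem}(a) to $E$ and to $E'$, with the same subsets $E_j$, and subtract:
\[
\Vol(E)-\Vol(E')=\sum_\xi\bigl(m(E,\xi)-m(E',\xi)\bigr).
\]
Put $F=E^\xi$. We show that $m(E',\xi)=0$ if $F=\{0\}$, and that $m(E',\xi)=m(E,\xi)$ otherwise.

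\begin{enumerate}
\item Case $F=\{0\}$. The covector $\xi$ is a negative constant on $B=(E')^\xi$, so $\{0\}\cup B$ is a cap of $E$ of dimension $\dim B+1$. Hence more than $\dim B$ of the sets $E_j$ meet $B$, and $m(E',\xi)=0$ by Lemma \ref{subdiv_lem}(b).

\item Case $0\notin F$. Each function $\xi+\one_{E_j}$ is zero at $0$ and positive on $F$. So $0$ lies in no cell, and deleting it changes nothing.

\item Case $\{0\}\subsetneq F$. Each function $\xi+\one_{E_j}$ is zero at $0$ and non-negative on $F$. So $Q_j(E',\xi)=Q_j(E,\xi)\setminus\{0\}$, and a cell containing $0$ contains all of $F$. Consequently, the deletion does not change the image of any cell under $\pi_F$. By hypothesis, we can choose $\dim F$ of the sets $E_j$ that meet $F$. Their cells $E_j\cap F$ lie in $\aff(F)$ and are not changed at all. The product formula for $L=\aff(F)$ thus gives the same two factors for $m(E,\xi)$ and for $m(E',\xi)$.\qedhere
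\end{enumerate}
\end{proof}

\section{Examples and extensions}

We first illustrate the deletion, and then note what the proof gives for subsets that do not come from daughter polytopes.

\begin{ex}
Let $A=\{0,e_1,2e_1,e_2,2e_2\}\subset\Z^2$ and $A_i=\{e_i,2e_i\}$. The sutures are $A$, the two coordinate edges and the origin. They contribute to $\Vol(A)=4$ through the covectors
\[
(0,0),\qquad(0,-1),\qquad(-1,0),\qquad(-1,-1),
\]
each with $m(A,\xi)=1$. Deleting the origin preserves the first three terms (Case 3). It turns the cells $\{0,e_1\}$ and $\{0,e_2\}$ of the last term into points (Case 1). Accordingly, $\Vol(A\setminus\{0\})=3$ and $c_A^{\{0\}}=1$.
\end{ex}

For arbitrary subsets $A_i\subset A$, define sutures and $\vd$ as before.

\begin{proposition}\label{general_prop}
Let $\dim A=n$, and suppose that each face $F$ of $A$ meets at least $\dim F$ of the subsets $A_1,\dots,A_n$. Then
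\[
\Vol(A)\ge\sum_{\text{sutures }S}c_A^S\,\vd(S).
\]
Equality holds if \eqref{cap_eq} is satisfied, and also if $A$ is the only suture.
\end{proposition}

\begin{proof}
Cases 2 and 3 use the hypothesis of Lemma \ref{main_lem} only for faces containing $0$. The preimages of these are faces of $A$, so both cases remain valid. The argument of \S\ref{deduction_sec} then shows that a suture $S\ne A$ contributes
\[
\vd(S)\Bigl(c_A^S+\sum_{\xi:\ E^\xi=\{0\}}m(E',\xi)\Bigr),
\]
and mixed volumes are non-negative. Under \eqref{cap_eq}, the inner sum vanishes by Case 1. If $A$ is the only suture, the only contribution is $\vd(A)$.
\end{proof}

The last case is the equality $\MV(A_1,\dots,A_n)=\Vol(A)$ for interlaced sets, which here is a by-product of the proof.

\begin{ex}
The condition on faces alone does not force equality. For $A=\{0,1,2,3\}\subset\Z$ and $A_1=\{2,3\}$, Proposition \ref{general_prop} reads $3\ge1+1$. Condition \eqref{cap_eq} fails for the cap $\{0,1\}$.
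\end{ex}

\end{document}
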